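\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assertionA}{Assertion}
\renewcommand{\theassertionA}{\Alph{assertionA}}
\newtheorem{thmA}[assertionA]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Sa}{\mathbb S}
\newcommand{\bK}{\boldsymbol K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\mconv}{mconv}
\DeclareMathOperator{\mexp}{mexp}

\begin{document}

\title[Matrix exposed points]{Matrix exposed points: a counterexample and a
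corrected characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Klep and \v Strekelj's \emph{Facial structure of matrix
convex sets} asserts that a point is matrix exposed if and only if it is
matrix extreme and exposed in the ordinary sense. We show that the ``if''
part is false, already for a pair of $2\times2$ matrices in a compact matrix
convex set. The equivalence becomes true, in the original generality, when
ordinary exposedness is tested in an explicit cone that lies between the cone
generated by the set at the point and its closure. The proof needs one
derivative and one Cayley transform, and uses neither separation theorems nor
real closed fields. It contains the ``only if'' part of the original
assertion. We also give a short proof of the matricial Straszewicz--Klee
theorem, which remains true as stated.
\end{abstract}

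\maketitle
\tableofcontents

\section{Introduction}

A point $x$ of a convex set $C$ is exposed if some continuous linear
functional attains its maximum over $C$ at $x$ alone. Such a functional
decreases strictly along each segment that leaves $x$ inside $C$. Segments
are straight, so this is the same as having a negative derivative along each
of them. In matrix convexity the natural paths leaving a point are curved,
and the two conditions come apart. This article shows that ordinary
exposedness gives only a strict decrease, whereas matrix exposedness requires
a negative derivative.

\subsection{Matrix convex sets}
Matrix convexity goes back to Wittstock \cite{Wi}. Its separation theorem is
due to Effros and Winkler \cite{EW}, and its Krein--Milman theorem to Webster
and Winkler \cite{WW}. See \cite{EPS} for a survey.

Throughout, $V$ is a complex Hausdorff locally convex space, and $M_n(V)$
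carries the product topology. This covers the dual spaces and the normed
spaces of \cite{KS}. We write $\M_{r,n}$ for the complex $r\times n$
matrices, $\M_n=\M_{n,n}$, and $\Sa_n$ for the self-adjoint part of $\M_n$.
A \textbf{functional} is a continuous real-linear map into $\R$.

A family $\bK=(K_n)_{n\ge1}$ with $K_n\subseteq M_n(V)$ is \textbf{matrix
convex} if it contains every \textbf{matrix convex combination}
\begin{equation}\label{eq:mcc}
 \sum_{i=1}^k\gamma_i^*B_i\gamma_i,\qquad
 B_i\in K_{n_i},\quad \gamma_i\in\M_{n_i,n},\quad
 \sum_{i=1}^k\gamma_i^*\gamma_i=I_n.
\end{equation}
It is compact if each $K_n$ is. The matrix convex hull of a set of points,
denoted by $\mconv$, consists of their matrix convex combinations. As in
\cite[Section 3.1]{KS}, we assume that $K_1$ has at least two points. We
write $B\sim A$ if $B=U^*AU$ for a unitary $U$.

\subsubsection{Matrix extreme points}
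The combination \eqref{eq:mcc} is \textbf{proper} if every $\gamma_i$ is
surjective. A point $A\in K_n$ is \textbf{matrix extreme} if $n_i=n$ and
$B_i\sim A$ for all $i$ whenever \eqref{eq:mcc} is proper and equals $A$.

\subsubsection{Matrix exposed points}
A continuous complex-linear map $\Phi:V\to\M_m$ and a matrix $\alpha\in\Sa_m$
define a \textbf{pencil} of size $m$,
\[
 L(B)=\alpha\otimes I_r-\re\Phi_r(B),\qquad
 \Phi_r(B)=\sum_{k,l}\Phi(B_{kl})\otimes E_{kl}\qquad(B\in M_r(V)).
\]
Here $\re$ is the self-adjoint part and the $E_{kl}$ are the matrix units.

\begin{definition}[\cite{Kr}, {\cite[Definition 3.1]{KS}}]\label{def:mexp}
A point $A\in K_n$ is \textbf{matrix exposed} if there is a pencil $L$ of size
$n$ such that $L\succeq0$ on $\bK$ and
\[
 \{B\in K_n\mid L(B)\text{ is singular}\}=\{B\in K_n\mid B\sim A\}.
\]
These points form the set $\mexp\bK$.
\end{definition}

The real parts are left implicit in \cite{KS}; see Remark \ref{rem:real}.

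\subsection{Main results}
Klep and \v Strekelj state the following as their main theorem. The
finite-dimensional version goes back to Kriel \cite[Section 6]{Kr}, and the
statement is reproduced in \cite[Section 3]{EPS}.

\begin{assertionA}[{\cite[Theorem A]{KS}}]\label{assA}
The matrix exposed points of $\bK$ in $K_n$ are exactly the matrix extreme
points that are exposed in the convex set $K_n$.
\end{assertionA}

Assertion \ref{assA} has no proof at full strength, simple or otherwise,
because one of its two implications is false.

\begin{thmA}\label{thmB}
There is a compact matrix convex set $\bK$ of pairs of self-adjoint matrices,
with $0\in K_1$, in which the point
\[
 A=\left(\begin{pmatrix}1&0\\0&-1\end{pmatrix},
         \begin{pmatrix}0&1\\1&0\end{pmatrix}\right)
\]
is matrix extreme and exposed in $K_2$, but is not matrix exposed.
\end{thmA}

To repair the assertion we enlarge $K_n$ slightly. For $A\in K_n$ put
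\begin{equation}\label{eq:TA}
 T_A=\Big\{\gamma^*B\gamma-\tfrac12\big(\gamma^*\gamma A+A\gamma^*\gamma\big)
 \ \Big|\ r\ge1,\ B\in K_r,\ \gamma\in\M_{r,n}\Big\}.
\end{equation}
We will see that $T_A$ is a convex cone and that
\begin{equation}\label{eq:sandwich}
 \cone(K_n-A)\subseteq T_A\subseteq\overline{\cone}(K_n-A).
\end{equation}
In particular, $A+T_A$ is a convex set containing $K_n$, and the two sets
have the same supporting functionals at $A$.

\begin{thmA}\label{thmC}
Let $\bK$ be a matrix convex set. A point $A\in K_n$ is matrix exposed if and
only if it is matrix extreme and is an exposed point of $A+T_A$.
\end{thmA}

No closedness, boundedness or finite dimensionality is assumed. Theorem
\ref{thmC} gives the true implication of Assertion \ref{assA} in full, and
both implications for $n=1$ (Corollary \ref{cor:A}). The second main result
of \cite{KS} needs no correction, and we give it a short proof.

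\begin{thmA}[{\cite[Theorem 3.14]{KS}}]\label{thmD}
If $\bK$ is a compact matrix convex set in a normed space, then
$\mexp\bK\neq\emptyset$ and $\bK=\overline{\mconv}\,(\mexp\bK)$.
\end{thmA}

\subsubsection{Relation to earlier work}
The argument for Assertion \ref{assA} in \cite{KS} adapts the Effros--Winkler
technique, following Kriel. It constructs a state with values in a real
closed field, replaces it by a complex-valued state, and applies the GNS
construction. The replacement is the step that fails (Remark
\ref{rem:gap}). In our proof of Theorem \ref{thmC} the pencil is given by a
formula, so none of these steps is needed.

The cone $C_n$ used below is the homogeneous form of a convex set introduced
by Hartz and Lupini \cite{HL}; related devices appear in \cite{WW,Kr}.
Proposition \ref{prop:ray} is essentially \cite[Proposition 3.13]{KS}. We
prove it from scratch, borrowing the eigenvalue argument of
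\cite[Proposition 3.4]{KS}. Our proof of Theorem \ref{thmD} follows Kriel's
strategy in finite dimensions. It ends with the normalization by which Hartz
and Lupini reprove the Webster--Winkler theorem, and this removes the
Effros--Winkler theorem from the proof in \cite{KS}.

The expression in \eqref{eq:TA} is modeled on Lindblad generators \cite{Li}.
Reading off a dual certificate from a maximizer is familiar from the
Holevo--Yuen--Kennedy--Lax conditions; see \cite{CGW}. To our knowledge,
Theorems \ref{thmB} and \ref{thmC} are new.

\subsection{Reader's guide}
Section \ref{sec:pre} translates pencils into functionals on a convex cone.
Subsection \ref{ss:ray} identifies matrix exposed points with exposed rays of
that cone. Theorems \ref{thmB}, \ref{thmC} and \ref{thmD} are proved in
Subsections \ref{ss:ex}, \ref{ss:main} and \ref{ss:SK}, which can be read
independently. Subsection \ref{ss:spec} recovers the known application to
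free spectrahedra.

\section{Preliminaries}\label{sec:pre}

\subsection{The cone of a matrix convex set}
For $B\in K_r$ and $\gamma\in\M_{r,n}$ write
$[\gamma,B]=(\gamma^*\gamma,\gamma^*B\gamma)$. Let
\[
 C_n=\{[\gamma,B]\mid r\ge1,\ B\in K_r,\ \gamma\in\M_{r,n}\}
 \subseteq\Sa_n\times M_n(V).
\]
This is a convex cone, since $t[\gamma,B]=[\sqrt t\gamma,B]$ for $t\ge0$ and
$[\gamma,B]+[\delta,D]=\big[\binom{\gamma}{\delta},B\oplus D\big]$. For
$A\in K_n$ let $R_A=\{t(I_n,A)\mid t\ge0\}$. A ray of $C_n$ is
\textbf{exposed} if it is the zero set in $C_n$ of a functional that is
nonnegative on $C_n$.

\begin{lemma}\label{lem:basic}
Let $A\in K_n$.
\begin{enumerate}
\item[(a)] Each nonzero $(P,X)\in C_n$ equals $[\gamma,B]$ with
$\gamma\in\M_{r,n}$ surjective, $B\in K_r$ and $r=\operatorname{rank}P$.
\item[(b)] If $[\gamma,B]\in R_A$, where $\gamma\ne0$ is surjective or square,
then $B\in K_n$ and $B\sim A$.
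\item[(c)] If $A$ is matrix extreme and $(I_n,A)=[\delta,B]+[\varepsilon,D]$,
then $\delta^*\delta$ is zero or invertible.
\item[(d)] Let $\gamma\in\M_{n,m}$ be surjective. If the ray through
$[\gamma,A]$ is exposed in $C_m$, then $R_A$ is exposed in $C_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\xi$ is an isometry onto the range of $\gamma$, then
$[\gamma,B]=[\xi^*\gamma,\xi^*B\xi]$, and $\xi^*\gamma$ is surjective.

(b) We have $[\gamma,B]=t(I_n,A)$ with $t>0$. So $U=\gamma/\sqrt t$ is an
isometry, hence a unitary, and $U^*BU=A$.

(c) Drop any zero summand and rewrite the rest by (a). This gives a proper
matrix convex combination equal to $A$, so all its points have size $n$.

(d) The map $(P,X)\mapsto(\gamma^*P\gamma,\gamma^*X\gamma)$ is linear,
continuous and injective. It sends $C_n$ into $C_m$ and $(I_n,A)$ to
$[\gamma,A]$. Compose the exposing functional with it.
\end{proof}

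\subsection{Pencils as functionals}
To a pencil $L$ of size $n$, given by $\Phi$ and $\alpha$, attach the
functional
\[
 \psi_L(P,X)=\sum_{i,j}\alpha_{ij}P_{ij}-\re\sum_{i,j}\Phi(X_{ij})_{ij}
 \qquad\text{on }\Sa_n\times M_n(V).
\]
Every functional on this space is some $\psi_L$, because a functional on
$M_n(V)$ is the real part of a continuous complex-linear one. Identify
$\gamma\in\M_{r,n}$ with the vector
$\vec\gamma=\sum_je_j\otimes\gamma e_j\in\C^n\otimes\C^r$. Expanding both sides
gives
\begin{equation}\label{eq:dict}
 \langle L(B)\vec\gamma,\vec\gamma\rangle=\psi_L[\gamma,B].
\end{equation}
Thus $L\succeq0$ on $\bK$ exactly when $\psi_L\ge0$ on $C_n$, and in that case
\begin{equation}\label{eq:ker}
 \ker L(B)=\{\vec\gamma\mid\psi_L[\gamma,B]=0\}.
\end{equation}

\begin{remark}\label{rem:real}
Read literally, the definitions in \cite{KS} require $\Phi_r(B)$ to be
self-adjoint on $\bK$, and exposing functionals to be complex-linear and real
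on the set in question. The proof of Theorem \ref{thmB} covers this reading
too. So does the proof of Theorem \ref{thmC}, under the normalization
$0\in K_1$ made in \cite{KS}. Indeed, \eqref{eq:dict} also holds with the
real parts omitted, for any $\alpha\in\M_n$. It then shows that $\psi_L$ is
real on $C_n$ exactly when $L$ is self-adjoint on $\bK$, and in that case
$\alpha=L(0)$ is self-adjoint. For Theorem \ref{thmD} real parts are necessary,
since $K_1$ may be a disc in $V=\C$. They are also used in its proof in
\cite{KS}.
\end{remark}

\section{Matrix exposed points}

\subsection{Matrix exposed points as exposed rays}\label{ss:ray}

\begin{proposition}\label{prop:ray}
A point $A\in K_n$ is matrix exposed if and only if $R_A$ is an exposed ray of
$C_n$.
\end{proposition}

\begin{proof}
Suppose $\psi_L$ exposes $R_A$. Then $L\succeq0$ on $\bK$. By \eqref{eq:ker},
$L$ is singular at $B\in K_n$ exactly when $[\gamma,B]\in R_A$ for some nonzero
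$\gamma\in\M_n$. By Lemma \ref{lem:basic}(b), this happens exactly when
$B\sim A$.

Conversely, let $L$ be as in Definition \ref{def:mexp}. Suppose
$\psi_L[\gamma,B]=0$ with $\gamma\in\M_{r,n}$ surjective, so that $L(B)$ is
singular. If $r<n$, then $L$ is singular at
$B\oplus w\oplus\dots\oplus w\in K_n$ for every $w\in K_1$. All these points
are then unitarily equivalent to $A$, and taking $V$-valued traces gives
$\tr B+(n-r)w=\tr A$. This cannot hold for two different $w$. Hence $r=n$,
$B=U^*AU$ for a unitary $U$, and $[\gamma,B]=[U\gamma,A]$.

By Lemma \ref{lem:basic}(a), the zeros of $\psi_L$ in $C_n$ are therefore the
points $[\gamma,A]$ with $\gamma$ in the nonzero subspace
$N=\{\gamma\in\M_n\mid L(A)\vec\gamma=0\}$, and every nonzero element of $N$ is
invertible. Fix $0\ne\gamma_0\in N$. If $\gamma\in N$ and $\lambda$ is an
eigenvalue of $\gamma\gamma_0^{-1}$, then $\gamma-\lambda\gamma_0\in N$ is
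singular, hence zero. So $N=\C\gamma_0$, and $\psi_L$ exposes the ray through
$[\gamma_0,A]$. Now apply Lemma \ref{lem:basic}(d).
\end{proof}

\subsection{An exposed matrix extreme point that is not matrix exposed}
\label{ss:ex}
Let $V=\C^2$. For $(u,v)$ on the ellipse $u^2+2v^2=3$ in $\R^2$, put
\[
 A(u,v)=\left(\begin{pmatrix}u&0\\0&-1\end{pmatrix},
              \begin{pmatrix}0&v\\v&0\end{pmatrix}\right).
\]
Let $\bK$ be the matrix convex hull of these pairs and the scalar pair
$w_+=(2,0)$. We call these points the generators. The point in Theorem
\ref{thmB} is $A=A(1,1)$. Compressing any $A(u,v)$ to the second coordinate
shows that $w_-=(-1,0)$ lies in $K_1$, and hence so does $0$.

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Step 1: $\bK$ is compact.}
The points $[\gamma,S]\in C_n$ with $S$ a generator and
$\tr\gamma^*\gamma=n$ form a compact subset of a finite-dimensional space. Its
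convex hull is compact, and contains $(I_n,Z)$ exactly when $Z\in K_n$.

\emph{Step 2: $A$ is exposed in $K_2$ and matrix extreme.}
For $Z=(X,Y)\in\Sa_2\times\Sa_2$ and $P\in\Sa_2$ put
\[
 \varphi(Z)=X_{11}-X_{22}+Y_{12}+Y_{21},\qquad
 \psi(P,Z)=2\tr P-\varphi(Z).
\]
Note that $\varphi(A)=4$. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we compute,
using $v^2=(3-u^2)/2$ in the second line,
\begin{align*}
 \psi[\gamma,A(u,v)]
 &=(2-u)|a|^2+(2+u)|b|^2+3|c|^2+|d|^2-2v\re(\bar ad+\bar cb)\\
 &=|d-va|^2+3\Big|c-\frac{vb}3\Big|^2
   +\frac{(u-1)^2}2|a|^2+\frac{(u+3)^2}6|b|^2 .
\end{align*}
This is nonnegative. Since $|u|\le\sqrt3$, it vanishes for $\gamma\ne0$ only if
$b=c=0$, $u=1$, $v=\pm1$ and $d=va$. In that case
$[\gamma,A(u,v)]=|a|^2(I_2,A)$. For a row $\gamma=(a\ \ b)$ we get
\[
 \psi[\gamma,w_+]=4|b|^2 .
\]
This vanishes only if $b=0$, and then $[\gamma,w_+]=|a|^2[e_1^*,w_+]$.

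Every element of $C_2$ is a finite sum of terms $[\gamma,S]$ with $S$ a
generator. Hence $\psi\ge0$ on $C_2$, and its zeros there are the points
\begin{equation}\label{eq:face}
 s\,(I_2,A)+t\,[e_1^*,w_+],\qquad s,t\ge0.
\end{equation}
The first component of \eqref{eq:face} is $sI_2+tE_{11}$.

For $Z\in K_2$ we have $4-\varphi(Z)=\psi(I_2,Z)\ge0$. If equality holds, then
$(I_2,Z)$ has the form \eqref{eq:face}, which forces $s=1$, $t=0$ and $Z=A$. So
$\varphi$ exposes $A$ in $K_2$.

Next let $(I_2,A)=\sum_i[\gamma_i,B_i]$ with all $\gamma_i$ surjective. Each
summand is a zero of $\psi$, so it has the form \eqref{eq:face} with
coefficients $s_i,t_i\ge0$. The first components add up to $I_2$, so every
$t_i$ is zero. By Lemma \ref{lem:basic}(b), $B_i\sim A$ for all $i$. Thus $A$
is matrix extreme.

\emph{Step 3: a pencil $L$ of any size that is positive semidefinite on $\bK$
and singular at $A$ is singular at $w_+$ or at $w_-$.}
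On self-adjoint pairs, $L(X,Y)=M_0\otimes I+M_1\otimes X+M_2\otimes Y$ with
self-adjoint $M_0,M_1,M_2$. In block form,
\[
 L(A(u,v))=\begin{pmatrix}M_0+uM_1&vM_2\\ vM_2&M_0-M_1\end{pmatrix},
\]
while $L(w_+)=M_0+2M_1$ and $L(w_-)=M_0-M_1$. Let $(\xi,\eta)\ne0$ lie in the
kernel of $L(A)$. The affine function
\[
 q(u,v)=\langle(M_0+uM_1)\xi,\xi\rangle+2v\re\langle M_2\eta,\xi\rangle
        +\langle(M_0-M_1)\eta,\eta\rangle
\]
is nonnegative on the ellipse and vanishes at $(1,1)$. So its derivative in the
tangent direction $(2,-1)$ is zero, that is,
\[
 \langle M_1\xi,\xi\rangle=\re\langle M_2\eta,\xi\rangle .
\]
The first block row of the kernel equation reads $M_2\eta=-(M_0+M_1)\xi$.
Substituting gives $\langle(M_0+2M_1)\xi,\xi\rangle=0$. If $\xi\ne0$, the
positive semidefinite matrix $L(w_+)$ is therefore singular. If $\xi=0$, then
$\eta\neq0$, and the second block row gives $L(w_-)\eta=0$.

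\emph{Step 4: $A$ is not matrix exposed.}
A pencil as in Step 3 is singular at $w_+\oplus w_+$ or at $w_-\oplus w_-$.
These points of $K_2$ are pairs of scalar matrices, so neither is unitarily
equivalent to $A$.
\end{proof}

\begin{remark}\label{rem:gap}
The example locates the error in \cite{KS}. Let $\bK'$ be the matrix convex
hull of $w_+$ and the $A(u,v)$ with $u\ne1$. Then $w_\pm,0\in K_1'$, and the
computation in Step 2 shows that $\varphi<4=\varphi(A)$ on $K_2'$. According to
\cite[Lemma 3.10]{KS}, there would be a state $p$ on $\M_2$ with
$\varphi(\gamma^*B\gamma)<4p(\gamma^*\gamma)$ for all $B\in\bK'$ and
$\gamma\ne0$. The pencil of the functional $4p(P)-\varphi(Z)$ would be positive
definite on $\bK'$. By continuity it would be positive semidefinite on all the
generators, hence on $\bK$, and by \eqref{eq:ker} it would be singular at $A$.
This contradicts Step 3. So that lemma is false, and for the same reason so is
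the weak separation theorem \cite[Corollary 3.11]{KS}.
\end{remark}

\subsection{Matrix extreme points versus matrix exposed points}\label{ss:main}
Fix $A\in K_n$, write $I=I_n$, and consider the continuous linear map
\[
 \pi:\Sa_n\times M_n(V)\to M_n(V),\qquad \pi(P,X)=X-\tfrac12(PA+AP).
\]
It vanishes on $R_A$ and maps $C_n$ onto $T_A$, so $T_A$ is a convex cone. The
next identity shows that each element of $T_A$ is the initial direction of a
curve of matrix convex combinations starting at $A$.

\begin{lemma}\label{lem:cayley}
Let $[\gamma,B]\in C_n$ and $t>0$. Put $P=\gamma^*\gamma$, $T=\pi[\gamma,B]$ and
$G=(I+tP)^{-1}$. Then
\begin{equation}\label{eq:cayley}
 \big[(I-tP)G,\,A\big]+\big[2\sqrt t\,\gamma G,\,B\big]=(I,\ A+4t\,GTG).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the identities
\begin{align*}
 (I-tP)^2+4tP&=(I+tP)^2,\\
 (I-tP)A(I-tP)+4t\,\gamma^*B\gamma&=(I+tP)A(I+tP)+4tT
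\end{align*}
by $G$ on the left and on the right.
\end{proof}

In particular $A+4t\,GTG\in K_n$, so $GTG\in\cone(K_n-A)$. Letting $t\to0$
gives the second inclusion in \eqref{eq:sandwich}. The first follows from
$\pi(I,B)=B-A$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $A$ be matrix exposed. By Proposition \ref{prop:ray}, some functional
$\psi$ exposes $R_A$. If $(I,A)=\sum_i[\gamma_i,B_i]$ with all $\gamma_i$
surjective, then each summand is a zero of $\psi$ and so lies on $R_A$. By
Lemma \ref{lem:basic}(b), $A$ is matrix extreme.

For $P\in\Sa_n$, the polynomial $t\mapsto\psi[I+tP,A]$ is nonnegative on $\R$
and vanishes at $0$. Its derivative at $0$ is therefore zero, that is,
$\psi(2P,PA+AP)=0$. Hence
\begin{equation}\label{eq:factor}
 \psi=-\varphi\circ\pi,\qquad\text{where }\varphi(X)=-\psi(0,X).
\end{equation}
So $\varphi\le0$ on $T_A=\pi(C_n)$, with equality only on $\pi(R_A)=\{0\}$.
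This says that $\varphi$ exposes $A$ in $A+T_A$.

Conversely, let $A$ be matrix extreme and let $\varphi$ expose $A$ in $A+T_A$.
Then $\psi=-\varphi\circ\pi$ is nonnegative on $C_n$ and vanishes on $R_A$.
Suppose $\psi[\gamma,B]=0$ with $\gamma\ne0$. Then $T=\pi[\gamma,B]=0$. Apply
\eqref{eq:cayley} with $t=1/\|P\|$, where $P=\gamma^*\gamma$. The right-hand
side is $(I,A)$, and the matrix $(I-tP)G$ is singular. By Lemma
\ref{lem:basic}(c) this matrix is zero, so $P=\|P\|I$. Now $T=0$ reads
$\gamma^*B\gamma=\|P\|A$, that is, $[\gamma,B]\in R_A$. Thus $\psi$ exposes
$R_A$, and $A$ is matrix exposed by Proposition \ref{prop:ray}.
\end{proof}

The following parts of Assertion \ref{assA} remain valid.

\begin{corollary}\label{cor:A}
Let $\bK$ be a matrix convex set and $A\in K_n$.
\begin{enumerate}
\item[(a)] If $A$ is matrix exposed, then it is matrix extreme and exposed in
$K_n$.
\item[(b)] The converse holds for $n=1$.
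\item[(c)] If a functional $\varphi$ attains its maximum over $K_n$ at $A$, then
the pencil of $-\varphi\circ\pi$ is positive semidefinite on $\bK$ and singular
at $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{thmC} and $K_n\subseteq A+T_A$. For $n=1$,
Lemma \ref{lem:basic}(a) gives $T_A=\cone(K_1-A)$, so $K_1$ and $A+T_A$ are
exposed at $A$ by the same functionals. This proves (b). In (c),
\eqref{eq:sandwich} gives $\varphi\le0$ on $T_A$. Now use \eqref{eq:dict} and
$\pi(I,A)=0$.
\end{proof}

\begin{remark}
The derivation of \eqref{eq:factor} shows that $-\varphi\circ\pi$ is the only
functional $\psi\ge0$ on $C_n$ with $\psi(I,A)=0$ and
$\psi(0,\cdot)=-\varphi$. So once $\varphi$ is chosen, no freedom is left to make
the pencil definite at other points. In Subsection \ref{ss:ex} no choice of
$\varphi$ works. There
\[
 T=\pi[e_1^*,w_+]=\frac12\left(\begin{pmatrix}2&0\\0&0\end{pmatrix},
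 \begin{pmatrix}0&-1\\-1&0\end{pmatrix}\right)\in T_A
\]
is tangent at $A$ to the curve $A(u,v)$. Every functional that is maximal over
$K_2$ at $A$ must therefore vanish at $T$.
\end{remark}

\subsection{The matricial Straszewicz--Klee theorem}\label{ss:SK}
We use Klee's theorem \cite{Kl}: \emph{a nonempty compact convex subset of a
real normed space is the closed convex hull of its exposed points.}

\begin{proof}[Proof of Theorem \ref{thmD}]
The set $\Gamma_n=\{(P,X)\in C_n\mid\tr P=1\}$ is convex. By Lemma
\ref{lem:basic}(a) it is the union over $r\le n$ of continuous images of the
compact sets $\{\gamma\in\M_{r,n}\mid\tr\gamma^*\gamma=1\}\times K_r$, so it is
compact.

Write an exposed point of $\Gamma_n$ as $[\gamma,A]$ with $\gamma$ surjective.
Let $\theta$ expose it, with maximum value $m$. Then $m\tr P-\theta(P,X)$ exposes
the ray of $C_n$ through $[\gamma,A]$. By Lemma \ref{lem:basic}(d) and
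Proposition \ref{prop:ray}, $A$ is matrix exposed.

Let $Z\in K_n$. Since $\frac1n(I_n,Z)\in\Gamma_n$, Klee's theorem shows that
$(I_n,Z)$ is a limit of finite sums
\[
 (P_j,Z_j)=\sum_i[\gamma_{ij},A_{ij}],\qquad A_{ij}\in\mexp\bK .
\]
In particular $\mexp\bK\ne\emptyset$. For large $j$ the matrix $P_j$ is
invertible, and $P_j^{-1/2}Z_jP_j^{-1/2}$ is a matrix convex combination of the
$A_{ij}$, with coefficients $\gamma_{ij}P_j^{-1/2}$. These combinations converge
to $Z$. The reverse inclusion holds because $\bK$ is closed and matrix convex.
\end{proof}

\begin{remark}
The same proof works if $\bK$ is only weakly compact. Replace Klee's theorem by
the Lindenstrauss--Troyanski theorem, applied in the completion: a weakly
compact convex subset of a Banach space is the closed convex hull of its
strongly exposed points (see \cite{Bo}).
\end{remark}

\subsection{Free spectrahedra}\label{ss:spec}
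Kriel deduces the following from the false implication of Assertion
\ref{assA}; see also \cite[Example 3.7]{KS}. It can instead be obtained from
Proposition \ref{prop:ray}, by the argument of Ramana and Goldman \cite{RG}.
We use \cite[Proposition 2.14]{HL}, which says that $A\in K_n$ is matrix extreme
exactly when $R_A$ is an extreme ray of $C_n$.

\begin{corollary}
Let $M_0,\dots,M_g\in\Sa_m$ and
$K_r=\{B\in\Sa_r^g\mid M_0\otimes I_r+\sum_iM_i\otimes B_i\succeq0\}$. Then every
matrix extreme point of $\bK$ is matrix exposed.
\end{corollary}

\begin{proof}
Let $A\in K_n$ be matrix extreme, and put
$\Lambda(P,X)=M_0\otimes P+\sum_iM_i\otimes X_i$. Then $\Lambda\succeq0$ on $C_n$.
Conversely, if $P\succ0$, $X\in\Sa_n^g$ and $\Lambda(P,X)\succeq0$, then
$(P,X)=[P^{1/2},P^{-1/2}XP^{-1/2}]$ lies in $C_n$.

Let $\Pi$ be the orthogonal projection onto $\ker\Lambda(I_n,A)$. The functional
$\psi=\re\tr(\Pi\Lambda)$ is nonnegative on $C_n$ and vanishes on $R_A$. If
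$c\in C_n$ and $\psi(c)=0$, then $\Lambda(c)\Pi=0$, so $(I_n,A)-tc\in C_n$ for
small $t>0$. As $R_A$ is an extreme ray, $c\in R_A$. Hence $\psi$ exposes $R_A$,
and Proposition \ref{prop:ray} applies.
\end{proof}

\begin{thebibliography}{CGW}

\bibitem[Bo]{Bo} J. Bourgain, Strongly exposed points in weakly compact convex
sets in Banach spaces, \emph{Proc. Amer. Math. Soc.} 58 (1976), 197--200.

\bibitem[CGW]{CGW} B. Coutts, M. Girard, J. Watrous, Certifying optimality for
convex quantum channel optimization problems, arXiv:1810.13295.

\bibitem[EW]{EW} E. G. Effros, S. Winkler, Matrix convexity: operator analogues
of the bipolar and Hahn--Banach theorems, \emph{J. Funct. Anal.} 144 (1997),
117--152.

\bibitem[EP\v S]{EPS} E. Evert, B. Passer, T. \v Strekelj, Extreme points of
matrix convex sets and their spanning properties, arXiv:2405.07924.

\bibitem[HL]{HL} M. Hartz, M. Lupini, Dilation theory in finite dimensions and
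matrix convexity, \emph{Israel J. Math.} 245 (2021), 39--73.

\bibitem[Kl]{Kl} V. Klee, Extremal structure of convex sets. II,
\emph{Math. Z.} 69 (1958), 90--104.

\bibitem[K\v S]{KS} I. Klep, T. \v Strekelj, Facial structure of matrix convex
sets, \emph{J. Funct. Anal.} 283 (2022), 109601; arXiv:2108.01611.

\bibitem[Kr]{Kr} T.-L. Kriel, An introduction to matrix convex sets and free
spectrahedra, \emph{Complex Anal. Oper. Theory} 13 (2019), 3251--3335;
arXiv:1611.03103.

\bibitem[Li]{Li} G. Lindblad, On the generators of quantum dynamical semigroups,
\emph{Comm. Math. Phys.} 48 (1976), 119--130.

\bibitem[RG]{RG} M. Ramana, A. J. Goldman, Some geometric results in semidefinite
programming, \emph{J. Global Optim.} 7 (1995), 33--50.

\bibitem[WW]{WW} C. Webster, S. Winkler, The Krein--Milman theorem in operator
convexity, \emph{Trans. Amer. Math. Soc.} 351 (1999), 307--322.

\bibitem[Wi]{Wi} G. Wittstock, On matrix order and convexity, in:
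\emph{Functional Analysis: Surveys and Recent Results III}, North-Holland, 1984,
175--188.

\end{thebibliography}

\end{document}
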